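\documentclass[11pt]{amsart}

\usepackage[mathscr]{eucal}
\usepackage{amsmath,amssymb,amsfonts,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{theirtheorem}{Theorem}
\renewcommand{\thetheirtheorem}{\Alph{theirtheorem}}

\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\sA}{\mathscr A}
\newcommand{\sB}{\mathscr B}
\newcommand{\Fc}{\mathcal F}
\newcommand{\vp}{\mathsf v}
\newcommand{\h}{\mathsf h}
\newcommand{\bdot}{\mathbin{\boldsymbol{\cdot}}}

\begin{document}

\title[Iterated sumsets and setpartitions: a short proof]{A Short Proof of Grynkiewicz's Theorem on Iterated Sumsets and Setpartitions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11B75}
\keywords{sumset, subsequence sum, setpartition, Partition Theorem, Kneser's Theorem}

\begin{abstract}
Let $G$ be a finite abelian group and let $S$ be a sequence over $G$ with few $n$-term subsums. Grynkiewicz proved that, once $n\geq \exp(G)+1$, nearly all terms of $S$ lie in one coset, and the subsums form the sumset of a setpartition whose sets inside that coset already add up to a full coset. Smaller $n$ suffice in several cases. His proof uses a classification of sets with small iterated sumset, which rests on the Kemperman Structure Theorem and its extension to $|A+B|=|A|+|B|$. We prove the same theorem, with all its cases and conclusions, from Kneser's Theorem alone.
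\end{abstract}

\maketitle

\section{Notation and Overview}

Throughout, $G$ is a finite abelian group, $\exp(G)$ is its exponent, $C_m$ is a cyclic group of order $m$, and $[a,b]$ is an interval of integers. For $A,\,B\subseteq G$, put $A+B=\{a+b:\;a\in A,\,b\in B\}$, and write $nA$ for the sum of $n$ copies of $A$. The \emph{stabilizer} of $A$ is $\mathsf H(A)=\{g\in G:\;g+A=A\}$. Thus $\mathsf H(A)\leq \mathsf H(A+B)$. We call $A$ \emph{$H$-periodic} if $H\leq \mathsf H(A)$, and \emph{aperiodic} if $\mathsf H(A)$ is trivial. For a subgroup $H\leq G$, the quotient map is $\phi_H:G\rightarrow G/H$, and an \emph{$H$-slice} of $A$ is a nonempty intersection of $A$ with an $H$-coset. The notation $H<G$ means that $H$ is a proper subgroup.

A \emph{sequence} $S\in\Fc(G)$ is a finite multiset of elements of $G$. It has length $|S|$, the element $g$ occurs in it $\vp_g(S)$ times, and $\h(S)=\max_g\vp_g(S)$. We write $T\mid S$ when $T$ is a subsequence of $S$, and $\Sigma_n(S)$ for the set of sums of the $n$-term subsequences. An \emph{$n$-setpartition} $\sA=A_1\bdot\ldots\bdot A_n$ is a list of $n$ nonempty subsets of $G$. Their elements, counted with repetition, form the sequence $\mathsf S(\sA)$. If $\mathsf S(\sA)\mid S$, then $\sum_{i=1}^nA_i\subseteq \Sigma_n(S)$, and the terms left after removing $\mathsf S(\sA)$ from $S$ are called \emph{unused}. Any sequence $T$ with $\h(T)\leq n\leq |T|$ equals $\mathsf S(\sA)$ for some $n$-setpartition: list its terms with equal ones adjacent and deal them cyclically into $n$ sets.

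\bigskip

The following theorem \cite{Kneser} \cite[Theorem 6.1]{Gbook} is the only result that we use without proof.

\begin{theirtheorem}[Kneser's Theorem]
If $A_1,\ldots,A_n\subseteq G$ are nonempty and $H=\mathsf H(\sum_{i=1}^nA_i)$, then
$$\Big|\sum_{i=1}^nA_i\Big|\geq \sum_{i=1}^n|A_i+H|-(n-1)|H|.$$
\end{theirtheorem}

Its counterpart for $\Sigma_n(S)$ follows from the theorem of DeVos, Goddyn and Mohar \cite{DGM}, and also from Grynkiewicz's Partition Theorem \cite{ccd} \cite[Theorem 14.1]{Gbook}. We use the latter in the form given in \cite{equal}.

\begin{theirtheorem}[Partition Theorem]\label{thm-partition}
Let $n\geq 1$ and let $S'\mid S$ be sequences over $G$ with $\h(S')\leq n\leq |S'|$. Some $n$-setpartition $\sA=A_1\bdot\ldots\bdot A_n$ with $\mathsf S(\sA)\mid S$ and $|\mathsf S(\sA)|=|S'|$ has one of the following properties.
\begin{itemize}
\item[1.] $|\sum_{i=1}^nA_i|\geq |S'|-n+1$.
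\item[2.] $\Sigma_n(S)=\sum_{i=1}^nA_i$. Moreover, with $H=\mathsf H(\Sigma_n(S))$ and $Z=\bigcap_{i=1}^n(A_i+H)$, all unused terms lie in $Z$, and $|A_i\setminus Z|\leq 1$ for all $i$.
\end{itemize}
\end{theirtheorem}

For large $n$, more can be said: the set $Z$ is a single coset, and few terms lie outside it. Results of this kind were obtained in \cite{hamconj} for $n\geq |G|/p-1$, with $p$ the least prime dividing $|G|$, and in \cite{GMO} for $n\geq\sum_i(m_i-1)$, with $m_i$ the invariant factors of $G$. The optimal range of $n$ was then found by Grynkiewicz \cite[Theorem 1.1]{IttII}. Our purpose is to give a simpler proof of his theorem.

\begin{theorem}[Grynkiewicz]\label{thm-main}
Let $n\geq 1$, let $S'\mid S$ be sequences over $G$ with $\h(S')\leq n\leq |S'|$, and put $H=\mathsf H(\Sigma_n(S))$. If $H$ is proper and nontrivial, assume one of the following:
\begin{itemize}
\item[1.] $n\geq \exp(G/H)+1$;
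\item[2.] $n\geq \exp(G/H)>|H|$;
\item[3.] $n\geq \exp(G/H)$ and $G/H\cong C_2\times C_{\exp(G/H)}$;
\item[4.] $n\geq \exp(G/H)-1$ and $G/H$ is cyclic.
\end{itemize}
Then some $n$-setpartition $\sA=A_1\bdot\ldots\bdot A_n$ with $\mathsf S(\sA)\mid S$ and $|\mathsf S(\sA)|=|S'|$ satisfies \textup{(i)} or \textup{(ii)}.
\begin{itemize}
\item[(i)] $|\Sigma_n(S)|\geq |\sum_{i=1}^nA_i|\geq \min\{|G|,\,|S'|-n+1\}$.
\item[(ii)] There are $\alpha\in G$ and a nontrivial subgroup $K\leq H<G$ with the properties below, where $e_L$ counts the terms of $S$ outside $\alpha+L$.
\begin{itemize}
\item[(a)] $\Sigma_n(S)=\sum_{i=1}^nA_i$, and all unused terms lie in $\alpha+K$.
\item[(b)] For both $L=H$ and $L=K$,
$$|\Sigma_n(S)|\geq (e_L+1)|L|\quad\mbox{and}\quad e_L\leq \min\Big\{|G/L|-2,\;\frac{|S'|-n}{|L|}-1\Big\}.$$
\item[(c)] Every $A_i$ meets $\alpha+K$. We have $A_i\subseteq \alpha+K$ for $i\leq n-e_K$, and $|A_i\setminus(\alpha+K)|=1$ for $i>n-e_K$.
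\item[(d)] $\sum_{i=1}^{n-e_K}A_i=(n-e_K)\alpha+K$.
\end{itemize}
\end{itemize}
\end{theorem}

The proof in \cite{IttII}, which is the only one we know of, starts from Theorem \ref{thm-partition} and has two parts. The first shows that $Z$ is a single coset. It invokes the classification in \cite{IttI} of sets $X$ with $|nX|<n|X|$, which is derived from the Kemperman Structure Theorem \cite{Kemperman} and its extension \cite{step} to the case $|A+B|=|A|+|B|$. The second finds $K$ by an induction on $|G|$, prepared by four intermediate steps. (The later paper \cite{equal} reaches similar conclusions under the different hypothesis $n\geq |S'|/2$.)

We keep this division and replace both parts. In the first, no classification is needed. We use the exponent from the outset, through the fact that $\exp(G)$ equal summands can be traded for $\exp(G)$ copies of any other element. This fact and one counting lemma give the required bound on $|nX|$ directly (Theorem \ref{thm-iterated}). In the second, we take $\alpha+K$ to be a smallest coset in $Z$ satisfying the first inequality in (b). One more application of Theorem \ref{thm-partition} then gives (d), with no induction.

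Several ingredients are due to others. The proof of Theorem \ref{thm-partition} in Section \ref{sec-prereq} is Grynkiewicz's exchange argument from \cite[Lemmas 2.2--2.4]{equal}, condensed into one extremal choice. Section \ref{sec-iterated} draws on Hamidoune's isoperimetric method. In the proof of Theorem \ref{thm-iterated}, Step B is a version of his criterion for the Vosper property \cite{HamVosper}, proved here with the Dyson transform (see \cite{Nathanson}), and Step D is his intersection argument for atoms \cite{HamIso}. Lemma \ref{lem-closed} is akin to the fainting technique of Serra and Z\'emor, as presented in \cite[Section 4]{HSZ}.

\section{Prerequisites}\label{sec-prereq}

We often use the \emph{pigeonhole bound}: if each of $A$ and $B$ lies in an $H$-coset and $|A|+|B|>|H|$, then $A+B$ is a full $H$-coset. Indeed, $A$ and $g-B$ must meet for every $g\in A+B+H$.

We also need Olson's inequality \cite{Olson}: if $0\in X\subseteq G$, $t\geq 1$ and $tX\neq\la X\ra$, then
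\begin{equation}\label{olson}
|tX|\geq \tfrac12(t+1)|X|.
\end{equation}
To see this, note that $P=\mathsf H(tX)$ is a proper subgroup of $\la X\ra$, so $|X+P|\geq 2|P|$. Kneser's Theorem then gives $|tX|\geq t|X+P|-(t-1)|P|\geq \frac12(t+1)|X+P|$.

\begin{proof}[Proof of Theorem \ref{thm-partition}]
Consider the $n$-setpartitions $\sA$ with $\mathsf S(\sA)\mid S$ and $|\mathsf S(\sA)|=|S'|$. Let $W$ be one of their sumsets with largest cardinality, and put $H=\mathsf H(W)$. Any of these sumsets that contains $W$ must equal $W$. We may assume $|W|\leq |S'|-n$. Among the setpartitions with sumset $W$, first maximize $\mu$ and then minimize $\nu$, where
$$\mu=\sum_{i=1}^n|A_i+H|,\qquad Z=\bigcap_{i=1}^n(A_i+H),\qquad \nu=\sum_{i:\;A_i\subseteq Z}|A_i|.$$
Index the sets so that $|A_1\setminus Z|$ is largest.

Since $|W|\leq |S'|-n$, there is $j\in[2,n]$ such that $U=A_1+\ldots+A_{j-1}$ satisfies $|U+A_j|\leq |U|+|A_j|-2$. Put $P=\mathsf H(U+A_j)\leq H$. By Kneser's Theorem,
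$$|(U+P)\setminus U|+|(A_j+P)\setminus A_j|\leq |P|-2.$$
So any $P$-slice of $U$ and any $P$-slice of $A_j$ have total size at least $|P|+2$. By the pigeonhole bound, deleting any one element of $A_j$ changes neither $W$ nor $A_j+H$.

Suppose $g$ is an element of $A_j$ or an unused term, and $g\notin A_i+H$ for some $i$. Delete an element from $A_j$ (in the first case, $g$ itself) and insert $g$ into $A_i$. This preserves $W$ and increases $\mu$, which is impossible. Hence $Z$ contains $A_j$ and all unused terms.

Suppose next that $|A_1\setminus Z|\geq 2$. Moving an element of $A_j\setminus A_1$ from $A_j$ to $A_1$ would preserve $W$ and every $A_i+H$, and would decrease $\nu$. Hence $A_j\subseteq A_1$. Now move some $x\in A_1\setminus Z$ from $A_1$ to $A_j$. This preserves $W$, because $A_j\subseteq A_1\setminus\{x\}$ implies
$$A_1+A_j\subseteq (A_1\setminus\{x\})+(A_j\cup\{x\}).$$
The set $A_j+H$ gains the coset $x+H$, so $A_1+H$ loses it, by the maximality of $\mu$. Thus $\mu$ and $Z$ are unchanged. Neither new set is contained in $Z$, so $\nu$ decreases, a contradiction. Therefore $|A_i\setminus Z|\leq 1$ for all $i$.

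Finally, take any $n$ terms of $S$. Those outside $Z$ belong to different sets $A_i$, and the others lie in every $A_i+H$. Their sum is therefore in $W+H=W$. Hence $\Sigma_n(S)=W$.
\end{proof}

We record what happens when the setpartition in Theorem \ref{thm-partition} fails property 1. Let $e$ be the number of terms of $S$ outside $Z$. Then $e$ of the sets $A_i+H$ consist of $Z$ and one more coset, and the other $n-e$ equal $Z$. Kneser's Theorem and the bound $|S'|\leq n|Z|+e$ give
\begin{equation}\label{basic}
n|Z|-(n-e-1)|H|\;\leq\; |\Sigma_n(S)|\;\leq\; |S'|-n\;\leq\; n|Z|-(n-e).
\end{equation}
In particular, $(n-e-1)|H|\geq n-e\geq 0$. Hence $H$ is nontrivial and $n-e\geq 2$, and so $Z$ is nonempty.

\section{Iterated Sumsets}\label{sec-iterated}

Let $0\in F\subseteq G$ with $|F|\geq 2$. For $A\subseteq G$, put
$$A^\circ=\{x\in G:\;x+F\subseteq A\}\subseteq A\quad\mbox{and}\quad \partial A=A\setminus A^\circ.$$
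Call $A$ \emph{$F$-closed} if it contains every translate of $F$ that it meets in at least two points. Equivalently, $A^\circ=(A-a)\cap(A-b)$ for all distinct $a,\,b\in F$.

\begin{lemma}\label{lem-closed}
If $A$ is $F$-closed, then so is $A^\circ$. If in addition $\partial A\neq\emptyset$, then
$$|A+F|\geq |A|+|\partial A|+|F|-2.$$
\end{lemma}

\begin{proof}
Suppose $x+a,\,x+b\in A^\circ$ with $a,\,b\in F$ distinct. For each $c\in F$, both $x+c+a$ and $x+c+b$ lie in $A$, so $x+c\in A^\circ$. Thus $A^\circ$ is $F$-closed.

We prove the inequality by induction on $|A|$. Put $D=\partial A$ and $D'=\partial(A^\circ)$. As $A$ is $F$-closed, the sets $D+a$ with $a\in F\setminus\{0\}$ lie in $(A+F)\setminus A$. Any two of them satisfy
$$(D+a)\cap(D+b)\subseteq D'+a+b,$$
since $y+a,\,y+b\in D$ implies $y\in A^\circ$ and $y+F\not\subseteq A^\circ$. If $|F|=2$ or $D'=\emptyset$, these sets are pairwise disjoint, and their union has size $(|F|-1)|D|\geq |D|+|F|-2$. Otherwise, the induction hypothesis gives
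$$|A|\geq |A^\circ+F|\geq |A^\circ|+|D'|+|F|-2,$$
that is, $|D|-|D'|\geq |F|-2$. Two of the sets $D+a$ then already cover at least $2|D|-|D'|\geq |D|+|F|-2$ elements.
\end{proof}

The next theorem is our substitute for the classification in \cite{IttI}.

\begin{theorem}\label{thm-iterated}
Let $G$ be nontrivial, let $0\in X\subseteq G$ with $\la X\ra=G$, and let $n\geq\exp(G)$. If $nX$ is aperiodic and $|nX|<n|X|$, then
$$n=\exp(G),\qquad |G|=n|X|=|nX|+1\qquad\mbox{and}\qquad |(n-1)X|=(n-1)|X|.$$
\end{theorem}

\begin{proof}
Put $m=\exp(G)\geq 2$ and $N=|X|\geq 2$. Note that $nX\neq G$.

\subsection*{Step A} $|X+L|\geq N+|L|$ for every nontrivial subgroup $L<G$.

Suppose not. Then any two different $L$-slices of $X$ have total size greater than $|L|$. In particular, at most one slice has size at most $|L|/2$; call it \emph{thin}. By the pigeonhole bound, $x+y+L\subseteq 2X$ for all $x,\,y\in X$ that are not both in the thin slice. Hence, if $w$ is a sum of $n$ elements of $X$ that are not all in the thin slice, then $w+L\subseteq nX$. If they are all in the thin slice, replace $m$ of them by $m$ copies of an element of another slice, which exists because $0\in X\not\subseteq L$. This does not change the coset $w+L$. So $nX$ is $L$-periodic, a contradiction.

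\subsection*{Step B} $|A+X|\geq\min\{|G|-1,\,|A|+N\}$ for every $A\subseteq G$ with $|A|\geq 2$.

If this fails for $A$, then $F=-(G\setminus(A+X))$ satisfies
\begin{equation}\label{pair}
|A|,\,|F|\geq 2,\qquad 0\notin A+F+X,\qquad |A|+|F|+N>|G|.
\end{equation}
Among all pairs $(A,F)$ satisfying \eqref{pair}, choose one with $|F|$ minimal. Translating $A$ and $F$ in opposite directions, assume $0\in F$, and put $L=\la F\ra$. For any $g\in G$, the Dyson transform $\big(A\cup(F+g),\;F\cap(A-g)\big)$ has the same total size as $(A,F)$, and its sumset lies in $A+F$. So the minimality of $|F|$ shows that $A$ is $F$-closed. Since $A+F$ misses $-X$ and $X+F$ misses $-A$, we also have
\begin{equation}\label{small}
|A+F|<|A|+|F|\quad\mbox{and}\quad |X+F|<N+|F|.
\end{equation}

Suppose $F=\{0,d\}$. Then $|(X+d)\setminus X|\leq 1$, so at most one $L$-slice of $X$ is not a full coset. Step A forces $L=G$, so $G=\la d\ra$ has order $m\leq n$. As $N\geq 2$, the set $X$ contains a translate of $\{0,d\}$. Hence $nX=G$, a contradiction.

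Suppose $|F|\geq 3$. Lemma \ref{lem-closed} and \eqref{small} give $|\partial A|\leq 1$. Thus $A^\circ\neq\emptyset$ and $|A^\circ+F|\leq |A|\leq |A^\circ|+1$. Applying the lemma to $A^\circ$ now gives $\partial(A^\circ)=\emptyset$, so $A^\circ$ is $L$-periodic. Consequently, $X+L$ misses $-A^\circ$. It follows that $L<G$ and
$$|X+L|\leq |G|-|A|+1\leq N+|F|.$$
By Step A, this forces $F=L$. But then the second inequality in \eqref{small} contradicts Step A.

\subsection*{Step C} $|G|=nN=|nX|+1$, and $|jX|=jN$ for all $j\in[1,n-1]$.

Since $nX\neq G$, the pigeonhole bound gives $|jX|\leq |G|-N\leq |G|-2$ for $j\leq n-1$. So Step B yields $|jX|\geq |(j-1)X|+N$ for $j\in[2,n-1]$, and therefore
$$|G|\geq |(n-1)X|+N\geq nN.$$
One more use of Step B gives $nN>|nX|\geq\min\{|G|-1,\,nN\}$. Hence $|G|=nN=|nX|+1$, and all the preceding lower bounds are equalities.

\medskip

It remains to prove $n=m$. Assume $n>m$. Since $n$ divides $|G|$ while $m+1$ is coprime to $|G|$, we have $n\geq m+2\geq 4$. In particular, $|2X|=2N$, $|3X|=3N$ and $|G|\geq 4N$.

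\subsection*{Step D} For some $d\neq 0$, the set $I=X\cap(X+d)$ is nonempty and $|X\setminus I|\leq 2$.

Choose a smallest $F\subseteq X$ with $|F|\geq 2$ and $|F+X|\leq |F|+N$; the set $X$ itself qualifies. Suppose $F'=(F+g)\cap X$ has at least two elements, and put $U=(F+g)\cup X$. The sets $F+g+X$ and $2X$ have union $U+X$, and both contain $F'+X$. Hence
$$|F'+X|+|U+X|\leq |F+X|+|2X|\leq |F|+3N=|F'|+|U|+2N.$$
As $|U|\leq 2N$, Step B gives $|U+X|\geq |U|+N$. So $|F'+X|\leq |F'|+N$, and $F'=F+g$ by minimality.

Translate $F$ to contain $0$. We have shown that $X$ is $F$-closed, so $|\partial X|\leq 2$ by Lemma \ref{lem-closed}. For any nonzero $d\in -F$, we have $X\cap(X+d)=X^\circ$, which is nonempty because $X$ contains a translate of $F$. This proves Step D.

\medskip

We reach a contradiction by estimating $|3X\setminus(3X+d)|$ in two ways. We have $|I+X|\geq |I|+N-1$, trivially if $|I|=1$ and by Step B otherwise. Step B then gives $|I+2X|\geq |I|+2N-1\geq 3N-3$. Since $I+2X\subseteq 3X\cap(3X+d)$, it follows that
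\begin{equation}\label{three}
|3X\setminus(3X+d)|\leq 3.
\end{equation}

As $nX$ is aperiodic, there is some $w\in nX\setminus(nX+d)$. Consider the representations of $w$ as a sum of $n$ elements of $X$. None has a summand in $I$. So none uses an element $m$ times, since those $m$ copies could be traded for $m$ copies of an element of $I$. Hence $X\setminus I$ consists of two elements $u$ and $v$, and every representation uses each of them at least $n-(m-1)\geq 3$ times. The order of $u-v$ exceeds $3$, for otherwise we could trade copies of $v$ for copies of $u$ until fewer than three remained. Thus $3u$, $2u+v$, $u+2v$ and $3v$ are distinct. Each is a subsum of a representation of $w$, and so lies outside $3X+d$. This contradicts \eqref{three}.
\end{proof}

In the application, $X$ need not generate $G$, and only a larger sumset is known to be aperiodic. The following lemma deals with both points.

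\begin{lemma}\label{lem-supersets}
Let $X\subseteq G$ with $|X|\geq 2$, let $n\geq\exp(G)$, and let $B_1,\ldots,B_n\subseteq G$ be sets containing $X$ with $B_1=B_2=X$. If $V=\sum_{i=1}^nB_i$ is aperiodic and $|V|<n|X|$, then every $B_i$ equals $X$, and
$$n=\exp(G),\qquad |X|\geq 3\qquad\mbox{and}\qquad |V|+1=n|X|\leq |G|.$$
\end{lemma}

\begin{proof}
Translate so that $0\in X$, and put $L=\la X\ra$. Since $V$ is not $L$-periodic, there are $s\geq 0$ elements $b_1,\ldots,b_s$, taken from different sets among $B_3,\ldots,B_n$, with $b_1+\ldots+b_s+L\not\subseteq V$. Choose $s$ minimal, and put $t=n-s$ and $p_i=b_1+\ldots+b_i$ for $i\in[0,s]$. By minimality, the cosets $p_i+L$ are distinct (otherwise a block of the $b_i$ could be deleted), and those with $i<s$ lie in $V$. Also $p_s+tX\subseteq V$, so $tX\neq L$. Now \eqref{olson} gives
$$(s+t)|X|>|V|\geq s|L|+|tX|\geq (s+1)|tX|\geq\tfrac12(s+1)(t+1)|X|.$$
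Since $(s+1)(t+1)\geq 2(s+t)$ for $s,\,t\geq 1$, we conclude that $s=0$. Thus $nX\neq L$.

Let $P=\mathsf H(nX)<L$. Theorem \ref{thm-iterated}, applied to $\phi_P(X)\subseteq L/P$, shows that $|n\phi_P(X)|\geq n|\phi_P(X)|-1$. Hence
$$n|X+P|-|P|\leq |nX|\leq |V|<n|X|.$$
It follows that every $P$-slice of $X$ has more than $|P|/2$ elements. By the pigeonhole bound, $B_1+B_2=2X$ is $P$-periodic, and then so is $V$. Therefore $P$ is trivial.

Theorem \ref{thm-iterated} now applies to $X\subseteq L$. It gives $n=\exp(L)$, whence $n=\exp(G)$, and $|L|=n|X|=|nX|+1$, whence $V=nX$. Each $(n-1)X+B_i\subseteq V$ is then a proper subset of $L$, so the pigeonhole bound gives $|B_i|\leq |L|-|(n-1)X|=|X|$, that is, $B_i=X$. Finally, $|L|>\exp(L)$, so $L$ is not cyclic and $|X|\geq 3$.
\end{proof}

\section{Setpartitions}\label{sec-setpartitions}

\begin{proof}[Proof of Theorem \ref{thm-main}]
Let $A'_1\bdot\ldots\bdot A'_n$ be the setpartition given by Theorem \ref{thm-partition}. We may assume that it fails (i). Then it has property 2 of that theorem, $\Sigma_n(S)\neq G$, and \eqref{basic} holds, with $Z$ and $e$ as defined there. In particular, $H$ is proper and nontrivial, so one of Items 1--4 is in force.

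\subsection*{Step A} $Z$ is a single $H$-coset.

Put $X=\phi_H(Z)$ and $N=|X|$, and suppose $N\geq 2$. The set $V=\phi_H(\Sigma_n(S))=\sum_{i=1}^n\phi_H(A'_i)$ is an aperiodic, proper subset of $G/H$. Every summand contains $X$, and $n-e\geq 2$ of them equal $X$. Dividing \eqref{basic} by $|H|$, we obtain
\begin{equation}\label{quotient}
n(N-1)+1\leq |V|\leq nN-\frac{n-e}{|H|}<nN.
\end{equation}
Thus $|G/H|>|V|\geq n+1$, which excludes Item 4. So $n\geq\exp(G/H)$, and Lemma \ref{lem-supersets} applies in $G/H$. It gives $n=\exp(G/H)$, which excludes Item 1. It gives $e=0$ and $|V|=nN-1$, so that $n\leq |H|$ by \eqref{quotient}, which excludes Item 2. Lastly, it gives $|G/H|\geq 3n$, which excludes Item 3. This proves Step A.

\medskip

The first inequality in \eqref{basic} now reads $(e+1)|H|\leq|\Sigma_n(S)|$. We may therefore choose a coset $\alpha+K\subseteq Z$ with $|K|$ minimal subject to
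\begin{equation}\label{choice}
(e_K+1)|K|\leq |\Sigma_n(S)|,
\end{equation}
where $e_K$ counts the terms of $S$ outside $\alpha+K$. Then $K\leq H$, $Z=\alpha+H$ and $e_H=e$. All of (b) follows, since $|\Sigma_n(S)|<|G|$ and $|\Sigma_n(S)|\leq |S'|-n$.

Translate the terms of $S$ so that $\alpha=0$. Let $S_K\mid S$ consist of all terms lying in $K$, and put $k=n-e_K$. As $\h(S')\leq n$, we have
\begin{equation}\label{length}
(e_K+1)|K|\leq |S'|-n\leq n|K|+e_K-n.
\end{equation}
This implies $|K|\leq k(|K|-1)$, so $K$ is nontrivial and $k\geq 2$. Fix a subsequence $R\mid S'$ consisting of $|S'|-e_K$ terms from $K$. Then $\h(R)\leq n$, and \eqref{length} gives $|R|-n\geq (e_K+1)(|K|-1)$.

\subsection*{Step B} There is a setpartition $\sB=B_1\bdot\ldots\bdot B_k$ with $\mathsf S(\sB)\mid S_K$, $|\mathsf S(\sB)|\leq |R|-e_K$ and $\sum_{i=1}^kB_i=K$.

Distribute $R$ into $n$ nonempty sets, and let $T$ be the sequence formed by the $k$ largest of them. Then $\h(T)\leq k\leq |T|\leq |R|-e_K$. Since $k(e_K+1)\geq n$, we also have
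$$|T|-k\geq \frac kn\big(|R|-n\big)\geq |K|-1.$$
Let $\sB$ be the $k$-setpartition given by Theorem \ref{thm-partition} for $T\mid S_K$, and suppose its sumset is not $K$. Then property 1 of that theorem fails, so $\Sigma_k(S_K)=\sum_{i=1}^kB_i$ is a proper subset of $K$. This forces $e_K\geq 1$, since otherwise $\Sigma_k(S_K)=\Sigma_n(S)$ would be $K$-periodic. Moreover, \eqref{basic} provides a subgroup $H'<K$ and a nonempty $H'$-periodic set $Z'\subseteq K$ such that
\begin{equation}\label{inner}
k|Z'|-(k-e'-1)|H'|\leq |K|,
\end{equation}
where $e'$ counts the terms of $S_K$ outside $Z'$.

Suppose $Z'$ is a single $H'$-coset. Exactly $e_K+e'$ terms of $S$ lie outside it, and \eqref{inner} gives
$$(e_K+e'+1)|H'|\leq (e_K+1)(e'+1)|H'|\leq (e_K+1)|K|.$$
So $Z'$ also satisfies \eqref{choice}, contrary to the minimality of $|K|$.

Hence $|H'|\leq\frac12|Z'|$, and \eqref{inner} gives $|K|\geq\frac12(k+1)|Z'|+e'$. Since $e_K\geq 1$, we have $(e_K+1)(k+1)\geq 2(e_K+k)=2n$. Using \eqref{length} and $\h(R)\leq n$, we get
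$$|S'|-n\geq (e_K+1)|K|\geq n|Z'|+e'\geq |R|=|S'|-e_K.$$
This contradicts $e_K<n$ and proves Step B.

\subsection*{Step C} $\sB$ extends to a setpartition satisfying (ii).

At least $e_K=n-k$ terms of $S_K$ are not used by $\sB$. Take that many as singletons $B_{k+1},\ldots,B_n$. As long as $\sum_{i=1}^n|B_i|<|R|$, some $g\in K$ occurs in fewer than $\vp_g(R)\leq\min\{n,\,\vp_g(S)\}$ of the sets, and we add it to a set that lacks it. We end with $\sum_{i=1}^n|B_i|=|R|$, and still $\sum_{i=1}^kB_i=K$.

Let $z_{k+1},\ldots,z_n$ be the terms of $S$ outside $K$. Put $A_i=B_i$ for $i\leq k$ and $A_i=B_i\cup\{z_i\}$ for $i>k$. Then $\sA=A_1\bdot\ldots\bdot A_n$ has $\mathsf S(\sA)\mid S$ and $|\mathsf S(\sA)|=|R|+e_K=|S'|$. It satisfies (c) and (d), and all unused terms lie in $K$. Finally,
$$\Sigma_n(S)\subseteq K+\sum_{i=k+1}^n\{0,z_i\}=\sum_{i=1}^nA_i\subseteq\Sigma_n(S),$$
which gives (a) and completes the proof.
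\end{proof}

The same argument yields the companion result for long sequences, \cite[Theorem 3.2]{IttII}.

\begin{theorem}[Grynkiewicz]
If $|S'|\geq n+|G|-1$, then Theorem \ref{thm-main} remains true with Items 1--4 replaced by the following:
\begin{itemize}
\item[1.] $n\geq\exp(G/H)$;
\item[2.] $n\geq\exp(G/H)-1$, where $G/H$ is cyclic or has prime exponent;
\item[3.] $\exp(G/H)\leq 3$ or $G/H\cong C_4$.
\end{itemize}
\end{theorem}

\begin{proof}
Only Step A used Items 1--4. Suppose $N\geq 2$ there, and put $q=|G/H|$. From \eqref{basic} we get $|G|-1\leq n|Z|-2$, so $q<nN$. Together with \eqref{quotient} and $|V|<q$, this yields
$$n(N-1)+2\leq q\leq nN-1.$$
Hence $n\geq 3$, $q\geq n+2$ and $n\nmid q-1$. Also $n<\exp(G/H)$, since Lemma \ref{lem-supersets} would otherwise give $nN\leq q$. These facts exclude Items 1 and 3. Under Item 2, $q$ would be a power of $\exp(G/H)=n+1$, contradicting $n\nmid q-1$.
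\end{proof}

\begin{thebibliography}{99}

\bibitem{DGM} M. DeVos, L. Goddyn and B. Mohar, A generalization of Kneser's addition theorem, \emph{Adv. Math.} \textbf{220} (2009), 1531--1548.

\bibitem{ccd} D. J. Grynkiewicz, On a partition analog of the Cauchy-Davenport theorem, \emph{Acta Math. Hungar.} \textbf{107} (2005), 161--174.

\bibitem{hamconj} D. J. Grynkiewicz, On a conjecture of Hamidoune for subsequence sums, \emph{Integers} \textbf{5} (2005), no. 2, A7.

\bibitem{step} D. J. Grynkiewicz, A step beyond Kemperman's structure theorem, \emph{Mathematika} \textbf{55} (2009), 67--114.

\bibitem{Gbook} D. J. Grynkiewicz, \emph{Structural Additive Theory}, Developments in Mathematics \textbf{30}, Springer (2013).

\bibitem{IttI} D. J. Grynkiewicz, Iterated sumsets and subsequence sums, arXiv:1709.09285.

\bibitem{IttII} D. J. Grynkiewicz, Iterated sumsets and setpartitions, arXiv:1709.09288.

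\bibitem{equal} D. J. Grynkiewicz, Representing sequence subsums as sumsets of near equal sized sets, arXiv:1910.11807.

\bibitem{GMO} D. J. Grynkiewicz, E. Marchan and O. Ordaz, Representation of finite abelian group elements by subsequence sums, \emph{J. Th\'eor. Nombres Bordeaux} \textbf{21} (2009), 559--587.

\bibitem{HamIso} Y. O. Hamidoune, An isoperimetric method in additive theory, \emph{J. Algebra} \textbf{179} (1996), 622--630.

\bibitem{HamVosper} Y. O. Hamidoune, Subsets with small sums in abelian groups I: the Vosper property, \emph{European J. Combin.} \textbf{18} (1997), 541--556.

\bibitem{HSZ} Y. O. Hamidoune, O. Serra and G. Z\'emor, On the critical pair theory in abelian groups: beyond Chowla's theorem, \emph{Combinatorica} \textbf{28} (2008), 441--467; arXiv:math/0603478.

\bibitem{Kemperman} J. H. B. Kemperman, On small sumsets in an abelian group, \emph{Acta Math.} \textbf{103} (1960), 63--88.

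\bibitem{Kneser} M. Kneser, Ein Satz \"uber abelsche Gruppen mit Anwendungen auf die Geometrie der Zahlen, \emph{Math. Z.} \textbf{61} (1955), 429--434.

\bibitem{Nathanson} M. B. Nathanson, \emph{Additive Number Theory: Inverse Problems and the Geometry of Sumsets}, Springer (1996).

\bibitem{Olson} J. E. Olson, On the sum of two sets in a group, \emph{J. Number Theory} \textbf{18} (1984), 110--120.

\end{thebibliography}
\end{document}
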